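\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title{Short incompressible graphs of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Incompressible graphs, $2$-free groups, systolic area, surface amalgams, volume entropy}

\begin{abstract}
Let $X$ be a finite connected piecewise Riemannian $2$-complex whose fundamental group is not free, although all its $2$-generated subgroups are. We prove that the infimal length $L_2(X)$ of a $\pi_1$-injective graph of rank two satisfies $L_2(X)^2\leq 8\Area(X)$, and that $8$ can be replaced by $6$ if the group is freely indecomposable. Balacheff and Pitsch obtained the constant $32$, in the indecomposable case only. We also settle their conjecture on graphs of rank $k\geq 3$. It is false for free products of fundamental groups of surface amalgams, and true for every other $2$-free group, with a length bound linear in $k$. Along the way we show that the systolic area of a group that is not virtually free is at least $1/2$.
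\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the length of graphs that carry free subgroups of the fundamental group of a $2$-complex. A finitely presented group is called \emph{$k$-free} when each subgroup that can be generated by $k$ elements is free. Thus $1$-free means torsion-free, and the group of a closed orientable surface of genus $g\geq2$ is $(2g-1)$-free without being free.

Let $X$ be a finite connected $2$-complex with a piecewise Riemannian metric. Following Balacheff and Pitsch \cite{BP24}, call a connected graph $\Gamma$ embedded in $X$ \emph{$k$-incompressible} if $\pi_1\Gamma$ is isomorphic to the free group $\FF_k$ and injects into $\pi_1X$. Let $L_k(X)\in(0,\infty]$ be the infimum of the lengths $\ell(\Gamma)$ of these graphs. The \emph{$k$-free systolic area} of a finitely presented group $G$ is
\[
\Sys_k(G):=\inf_{\pi_1X=G}\Area(X)/L_k(X)^2 .
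\]
It vanishes for free groups. If $G$ is torsion-free, then $L_1(X)$ is the systole $\sys(X)$ and $\Sys_1(G)$ is Gromov's systolic area.

The main theorem of \cite{BP24} states that $\Sys_2(G)\geq1/32$ if $G$ is $2$-free, freely indecomposable and of rank at least $3$. That paper leaves two problems open: decomposable groups, and ranks $k\geq3$. We solve both, and improve the constant.

\begin{theorem}\label{th:main}
Let $G$ be a $2$-free group which is not free. Then
\[
\Sys_2(G)\geq 1/8 .
\]
If moreover $G$ is freely indecomposable, then $\Sys_2(G)\geq 1/6$.
\end{theorem}

In particular a $2$-free group has $\Sys_2(G)=0$ exactly when it is free. The first bound says that $L_2(X)\leq2\sqrt{2\Area(X)}$. This is Gromov's inequality for closed surfaces of genus at least $2$ \cite[Theorem 5.4.A]{Gro83}, with the same constant, and the second bound improves on it. A weaker bound for decomposable groups is implicit in the literature: Nabutovsky's width inequality \cite{Nab22}, combined with a graph of groups argument as in \cite{BS21,BC20}, leads to $1/16$.

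We have not determined the optimal constants. A graph of rank two contains a circle of at most two thirds of its length, so $L_2\geq\frac32\sys$. The genus two surface of \cite{KS06}, for which $\Area/\sys^2=3(\sqrt2-1)$, therefore shows that neither constant can exceed $\frac43(\sqrt2-1)<0.553$.

The second part of Theorem \ref{th:main} relies on the following systolic inequality.

\begin{theorem}\label{th:sys}
If $\pi_1X$ is not virtually free, then $\Area(X)\geq\frac12\sys(X)^2$. In particular $\Sys_1(G)\geq1/2$ for every $1$-free group $G$ which is not free.
\end{theorem}

To our knowledge the best earlier constant in this generality is $1/4$, see \cite{KKSSW11,Nab22}, which followed $\pi/16$ in \cite{RS08}. Borghini \cite{Bor19} reached $1/2$ for groups having a subgroup with a non-zero cup product of two mod $2$ classes of degree one.

For $k\geq3$, it is conjectured in \cite{BP24} that $\Sys_k$ has a uniform positive lower bound on freely indecomposable $k$-free groups of rank at least $k+1$. To describe what happens, take finitely many disjoint circles and a compact surface, possibly disconnected or empty, and attach each boundary component of the surface to one of the circles by a covering map. If the result is connected, we call it a \emph{surface amalgam}; compare \cite{PW26}. Let $\Am$ be the class of finite free products of fundamental groups of surface amalgams. It contains the finitely generated free groups and the surface groups.

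\begin{theorem}\label{th:k}
Let $G$ be a $2$-free group and $k\geq3$. If $G\in\Am$, then $\Sys_k(G)=0$. If $G\notin\Am$, then
\[
\frac1{32(k-1)^2}\leq\Sys_k(G)\leq\frac{C(G)}{(k-1)^2},
\]
where $C(G)$ does not depend on $k$.
\end{theorem}

So for every $k\geq3$ the conjecture fails for the surface groups of genus $g\geq(k+1)/2$. Outside $\Am$ it holds, under the weaker assumption of $2$-freeness and with the optimal order in $k$.

Finally, let $h(X)$ be the volume entropy of $X$, the exponential growth rate in $L$ of the number of homotopy classes of based loops of length at most $L$. The next statement improves the constant $3\log2/\sqrt{32}$ of \cite[Corollary 1.2]{BP24}. A still smaller constant for decomposable groups is attributed there to Babenko.

\begin{corollary}\label{cor:h}
If $\pi_1X$ is $2$-free and not free, then $h(X)\sqrt{\Area(X)}\geq3\log2/\sqrt8$. If it is also freely indecomposable, then $h(X)\sqrt{\Area(X)}\geq3\log2/\sqrt6$.
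\end{corollary}

All our lower bounds compare an almost minimal graph with the boundaries of small neighborhoods. This method is due to Guth \cite{Gut10} and Papasoglu \cite{Pap20}, and was sharpened by Nabutovsky \cite{Nab22}. The main addition here is to apply it to a cycle with twisted coefficients, once in $X$ and once in the support of an essential $2$-cycle, and to combine the two estimates.

\section{Topology of small neighborhoods}

Let $X$ be a finite connected simplicial $2$-complex with a piecewise Riemannian metric, and put $G=\pi_1X$. In this section $G$ is $2$-free and non-abelian, except in Lemma \ref{lem:coarea}, where it is arbitrary. The paths and graphs that we construct are piecewise linear (PL). This costs nothing, since a path is homotopic, with fixed endpoints, to a PL path of almost the same length. Graphs are compact and may be disconnected.

Let $\PP$ be the set of maximal abelian subgroups of $G$.

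\begin{lemma}\label{lem:alg}
Every $P\in\PP$ is locally cyclic and is its own normalizer. Every non-trivial element of $G$ lies in exactly one $P\in\PP$.
\end{lemma}

\begin{proof}
As $\FF_2$ is Hopfian, two elements of $G$ either generate a cyclic group or form a basis of a free group of rank two. So abelian subgroups are locally cyclic. Suppose that $a$ and $c$ commute with $b\neq1$. Then $a,b$ are powers of some $u$, and $b,c$ are powers of some $v$. The elements $u,v$ have a common non-trivial power, so they commute. Hence the centralizer of $b$ is abelian, which proves the last claim. If $g$ normalizes $P$ and $1\neq a\in P$, then $[a,gag^{-1}]=1$. So $a$ and $g$ commute, and $g\in P$.
\end{proof}

The \emph{group} of a connected subpolyhedron or open subset of $X$ is the image of its fundamental group in $G$. A subset is \emph{trivial} if the group of each of its components is trivial, and \emph{elementary} if each of these groups is abelian.

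\begin{lemma}\label{lem:L2}
A non-elementary graph has length at least $L_2(X)$.
\end{lemma}

\begin{proof}
Choose a spanning tree in a non-elementary component. Two of the remaining edges define elements of $G$ that do not commute. Together with the tree they form a $2$-incompressible graph.
\end{proof}

For a connected graph $A$, possibly a point, put $U_r(A)=\{d(\cdot,A)<r\}$. Let $\rho_1(A)\leq\rho_2(A)$ be the suprema of the radii $r$ for which $U_r(A)$ is trivial, respectively elementary, with $\sup\emptyset=0$.

\begin{proposition}\label{prop:radii}
The group of $U_r(A)$ is generated by loops in $A$, and by loops that stay in $A$ except along one path of length less than $2r$. Moreover
\begin{equation}\label{eq:radii}
L_2(X)\leq\ell(A)+2\rho_1(A)+2\rho_2(A).
\end{equation}
\end{proposition}

\begin{proof}
For the first claim, cut a loop of $U_r(A)$ into very short segments and join their endpoints to $A$ by almost shortest paths. Now let $r_i>\rho_i(A)$. One of the generators for $U_{r_1}(A)$ is non-trivial, and lies in some $P\in\PP$. One of the generators for $U_{r_2}(A)$ is not in $P$, and so does not commute with the first. Thus adding to $A$ two paths, of lengths less than $2r_1$ and $2r_2$, gives a non-elementary graph, and Lemma \ref{lem:L2} applies.
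\end{proof}

A \emph{domain} is a set $B=\{\varphi\leq r\}$, where $\varphi$ is affine on the simplices of a subdivision of $X$ and does not take the value $r$ at a vertex. We write $B^\circ=\{\varphi<r\}$ and $\partial B=\{\varphi=r\}$. The set $\partial B$ is a bicollared graph, and meets the $1$-skeleton of $X$ in finitely many points.

\begin{lemma}\label{lem:coarea}
Let $A$ be a connected graph and $\delta>0$. There are domains $B_r$, defined for all but finitely many $r>0$, such that $\{d(\cdot,A)\leq r\}\subset B_r^\circ$, $B_r\subset U_{r+\delta}(A)$, and
\[
\int_0^\infty\ell(\partial B_r\cap\sigma)\,dr\leq\Area(\sigma)+\delta\quad\text{for every triangle $\sigma$ of $X$.}
\]
\end{lemma}

\begin{proof}
Let $f=d(\cdot,A)$. Divide each edge into $n$ equal parts and each triangle into $n^2$ homothetic triangles, and let $f_n$ be the affine interpolation of $f$. Then $f_n\to f$ uniformly. The gradients of the $f_n$ are uniformly bounded and, by Rademacher's theorem, converge almost everywhere to $\nabla f$. Hence $\limsup\int_\sigma|\nabla f_n|\leq\Area(\sigma)$. Take $n$ large, put $\varphi=f_n-\delta/2$, and apply the coarea formula to $\varphi$.
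\end{proof}

We call the $B_r$ the \emph{domains around $A$}. They are trivial for $r<\rho_1(A)-\delta$ and elementary for $r<\rho_2(A)-\delta$. In the integrals below we omit $\delta$: it contributes an error $O(\delta)$, and is sent to $0$ first.

\section{Short cycles with twisted coefficients}

In this section and the next, $G$ is $2$-free and not free. We construct the graphs with which the boundaries of domains will be compared.

A finitely generated group of cohomological dimension at most one is free \cite{Sta68}. So the augmentation ideal of $\Z G$ is not projective. Being finitely presented, it is not flat either, and thus $H_2(G;M)\neq0$ for some $G$-module $M$. We view $G$-modules as local systems on $X$. Since a $K(G,1)$ is obtained from $X$ by adding cells of dimension at least $3$, the map $H_i(X;\cdot)\to H_i(G;\cdot)$ is bijective for $i=1$ and onto for $i=2$. Fix a simplicial $2$-cycle $z$ of $X$ with coefficients in $M$ whose class in $H_2(G;M)$ is not zero. Let $X_0$ be the union of the triangles on which $z$ does not vanish. For subsets of $X_0$, the words trivial and elementary still refer to $G$.

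Let $G$ act on $\PP$ by conjugation. The augmentation $\Z[\PP]\to\Z$ gives an exact sequence of $G$-modules
\begin{equation}\label{eq:ses}
0\to N\to M\otimes\Z[\PP]\to M\to0 .
\end{equation}
Let $Z$ be either $X_0$ or $X$. A $1$-cycle $c$ with coefficients in $N$ is \emph{$Z$-admissible} if $c=\partial\hat z$, where $\hat z$ is a $2$-chain of a subdivision of $Z$, with coefficients in $M\otimes\Z[\PP]$, that projects to $z$. Such cycles exist. Adding a cycle that is null-homologous in $X$ preserves $X$-admissibility. We write $\ell(c)$ for the length of the support of $c$, and always subdivide so that the sets under discussion are subcomplexes.

\begin{proposition}\label{prop:adm}
\leavevmode
\begin{enumerate}
\item A $1$-cycle with coefficients in $N$ supported in an elementary subpolyhedron is null-homologous in $X$.
\item An admissible cycle is not null-homologous in $X$.
\item If $c$ is $Z$-admissible and $B$ is an elementary domain, there is a $Z$-admissible cycle $c'$ that agrees with $c$ outside $B$ and vanishes in $B^\circ$.
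\end{enumerate}
\end{proposition}

\begin{proof}
(1) It is enough to see that $H_1(P;N)=0$ for $P\in\PP$. As a $P$-module, $N$ is isomorphic to $M\otimes\Z[\PP\setminus\{P\}]$. By Lemma \ref{lem:alg}, $P$ acts freely on $\PP\setminus\{P\}$. So this module is induced from the trivial group, and is acyclic.

(2) The class of an admissible cycle is the image of $[z]$ under the connecting map $H_2(G;M)\to H_1(G;N)$ of \eqref{eq:ses}. By Shapiro's lemma and Lemma \ref{lem:alg}, $H_2(G;M\otimes\Z[\PP])$ is a direct sum of groups $H_2(P;M)$. These vanish, because $P$ is an increasing union of infinite cyclic groups. So the connecting map is injective.

(3) The group of a component of $B$ fixes some $P\in\PP$, which therefore defines a section of $\Z[\PP]$ over that component. Replace $\hat z$ by $z\otimes P$ on the triangles of the component. Do this for all components, and let $c'$ be the boundary of the new chain. It vanishes in $B^\circ$ because $\partial z=0$.
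\end{proof}

The next lemma is a case of a classical bound for Steiner trees, see \cite{GW95}. We recall the proof. A \emph{bridge} is an edge that lies on no circle.

\begin{lemma}\label{lem:steiner}
In a finite connected metric graph $K$ without bridges, any set of at most $m$ vertices lies in a connected subgraph of length at most $(1-1/m)\ell(K)$.
\end{lemma}

\begin{proof}
Let $V$ be the set, assumed non-empty, and let $n(t)\leq m$ be the number of components of its open $t$-neighborhood. By Kruskal's algorithm, a minimal spanning tree of the metric space $V$ has length $2\int_0^\infty(n(t)-1)\,dt$. For generic $t$ with $n(t)\geq2$, each component has at least two boundary points, since there is no bridge. Hence $\ell(K)\geq\int_{\{n\geq2\}}2n(t)\,dt$. We conclude using $n-1\leq(1-1/m)n$.
\end{proof}

Call a connected graph \emph{reduced} if it is non-elementary, has no vertex of degree one, and contains no circle that is contractible in $X$. Such a graph has a \emph{branch point}, that is, a vertex of degree at least $3$.

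\begin{theorem}\label{th:compare}
Let $\eps>0$ and $Z\in\{X_0,X\}$. There is a reduced graph $\Gamma_Z$ such that every elementary domain $B$ satisfies
\begin{equation}\label{eq:one}
\ell(\partial B\cap Z)\geq\ell(\Gamma_Z\cap B^\circ)-\eps .
\end{equation}
Moreover, let $B$ be a trivial domain, and let $R\subset\Gamma_X\cap B^\circ$ be a graph that meets the closure of $\Gamma_X\setminus R$ in $m\geq1$ points. Then
\begin{equation}\label{eq:two}
\ell(\partial B)-\tfrac1m\,\ell(\partial B\cap X_0)\geq\ell(R)-\eps .
\end{equation}
\end{theorem}

\begin{proof}
Let $c$ be a $Z$-admissible cycle whose length is within $\eps$ of the infimum, and let $Y$ be its support. By Proposition \ref{prop:adm}(3), inequality \eqref{eq:one} holds for $Y$, hence for its subgraphs. By parts (1) and (2) of that proposition, $Y$ is non-elementary. If $Z=X_0$, let $\Gamma_Z$ be a minimal connected non-elementary subgraph of $Y$. It is reduced.

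Let $Z=X$. We may assume that no proper union of edges of $Y$ supports an $X$-admissible cycle. Then $Y$ has no elementary component, since we could discard it. It contains no contractible circle, since subtracting from $c$ this circle with a suitable coefficient would remove an edge. As the support of a cycle, it has no vertex of degree one. So every component of $Y$ is reduced, and we take one of them as $\Gamma_X$.

It remains to prove \eqref{eq:two}. All local systems are constant on each component of $B$. Let $c_R$ be the part of $c$ in $R$. Its boundary is supported on the set $V$ of the $m$ given points. Let $K$ be the union of $\partial B$ and of the edges of $Y\cap B$ that are not in $R$. With $c'$ as in Proposition \ref{prop:adm}(3), the cycle $c-c'$ is the sum of $c_R$ and of a chain in $K$. Therefore the coefficients of $\partial c_R$ add up to zero on each component of $K$.

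Let $E$ be the set of edges of $\partial B$ that lie in $X_0$. The boundary of the part of $z$ in $B$ is a $1$-cycle of $\partial B$ which is non-zero on every edge of $E$. So no edge of $E$ is a bridge of $K$. Contract the edges of $K$ that are not in $E$, and apply Lemma \ref{lem:steiner} in each component. This shows that we can delete from $K$ edges of $E$ of total length at least $\ell(E)/m$, without separating two points of $V$ that were connected. The remaining graph supports a chain $d$ with $\partial d=\partial c_R$.

The cycle $c_R-d$ lies in $B$, so it is null-homologous in $X$. Hence $c-c_R+d$ is $X$-admissible. Its length is at most $\ell(c)-\ell(R)+\ell(\partial B)-\ell(E)/m$, and at least $\ell(c)-\eps$.
\end{proof}

\section{Geometry of small neighborhoods}

We now prove the first part of Theorem \ref{th:main}. Rescale so that $L_2(X)=1$, fix $\eps>0$, and let $\Gamma_{X_0}$ and $\Gamma_X$ be given by Theorem \ref{th:compare}.

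\begin{lemma}\label{lem:circle}
If $\Gamma_Z$ contains a circle of length at most $2/3$, then $\Area(Z)\geq1/8-\eps$.
\end{lemma}

\begin{proof}
Let $A$ be this circle, $a$ its length, and $u=(1-a)/2\in[1/6,1/2]$. As $A$ is not contractible, $\rho_1(A)=0$, and \eqref{eq:radii} gives $\rho_2(A)\geq u$. For $r<u$ the non-elementary graph $\Gamma_Z$ leaves $U_r(A)$. So the domains around $A$ satisfy $\ell(\Gamma_Z\cap B_r^\circ)\geq a+r$. Integrating \eqref{eq:one}, we get
\[
\Area(Z)+\eps\geq\int_0^u(a+r)\,dr=u-\tfrac32u^2\geq\tfrac18 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:X0}
We have $\Area(X_0)\geq1/10-\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:circle} we may assume that all circles of $\Gamma_{X_0}$ are longer than $2/3$. Then a branch point is the origin of three arcs of length $4/15$ in $\Gamma_{X_0}$ that are otherwise disjoint. Let $A$ be the union of their initial segments of length $1/15$. By \eqref{eq:radii}, $\rho_2(A)\geq(1-\ell(A))/4=1/5$. Integrating \eqref{eq:one} gives $\Area(X_0)+\eps\geq\int_0^{1/5}(\frac15+3r)\,dr=\frac1{10}$.
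\end{proof}

\begin{proposition}\label{prop:long}
If all circles of $\Gamma_X$ are longer than $2/3$, then
\[
3\Area(X)-\Area(X_0)\geq\tfrac{11}{40}-2\eps .
\]
\end{proposition}

Under this hypothesis, Lemma \ref{lem:X0} gives $3\Area(X)\geq\frac{11}{40}+\frac1{10}-3\eps=\frac38-3\eps$. Otherwise Lemma \ref{lem:circle} applies. In both cases $\Area(X)\geq1/8-\eps$, and the first part of Theorem \ref{th:main} follows.

\begin{proof}
Let $x$ be a branch point of $\Gamma_X$. If $x$ has degree $3$ and another branch point lies at distance less than $1/4$ from it along $\Gamma_X$, let $A$ be the arc joining $x$ to the nearest one. Otherwise let $A=\{x\}$. Put $a=\ell(A)$ and $T=(1-a)/4$.

For $0<r\leq T$, let $R_r$ be the closed $r$-neighborhood of $A$ in the intrinsic metric of $\Gamma_X$. It is a tree, since otherwise it would contain a circle of length at most $a+2T\leq5/8$. Let $m(r)\geq3$ be the number of its points at intrinsic distance $r$ from $A$. These are the points where it meets the closure of its complement in $\Gamma_X$. Its length is $F(r)=a+\int_0^rm$.

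For the domains around $A$, put $w(r)=\ell(\partial B_r)$ and $b(r)=w(r)-\ell(\partial B_r\cap X_0)$. Let $t=\min(\rho_1(A),T)$. By \eqref{eq:radii}, $\rho_2(A)\geq2T-t$. Applying \eqref{eq:two} in the first range below and \eqref{eq:one} in the other two, we find
\begin{align*}
w+\tfrac12b&\geq w+\tfrac b{m-1}\geq\tfrac m{m-1}(F-\eps)&&\text{on }(0,t),\\
w&\geq F-\eps&&\text{on }(t,T),\\
w&\geq F(T)-\eps&&\text{on }(T,2T-t).
\end{align*}
The last two intervals have the same length, and $F(T)\geq F/(m-1)$ on $(t,T)$. Therefore Lemma \ref{lem:coarea} gives
\[
\Area(X)+\tfrac12\bigl(\Area(X)-\Area(X_0)\bigr)+\eps\geq I:=\int_0^T\Bigl(F+\frac F{m-1}\Bigr)dr ,
\]
and it suffices to show that $I\geq11/80$.

{\it Suppose first that $A=\{x\}$ and that $x$ has degree $3$.} Then $T=1/4$, and $m=3$ and $F=3r$ on $(0,T)$. So $I=9/64>11/80$.

{\it In the remaining cases $m\geq4$ on $(0,T)$.} Put $y=a+4r$, so that $F\geq y$ and $T-r=(1-y)/4$. We have
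\[
\int_0^TF\,dr=\frac{1-a^2}8+\int_0^T(T-r)(m-4)\,dr ,
\]
and
\[
\frac{(1-y)(m-4)}4+\frac y{m-1}\geq\min\Bigl(\frac y3,\frac{1-y}2\Bigr).
\]
Indeed, the left side equals $y/3$ for $m=4$, equals $1/4$ for $m=5$, and is at least $(1-y)/2$ for $m\geq6$, while the right side never exceeds $1/5$. As $a\leq1/4$, we conclude that
\[
I\geq\frac{1-a^2}8+\frac14\int_a^1\min\Bigl(\frac y3,\frac{1-y}2\Bigr)dy=\frac3{20}-\frac{a^2}6\geq\frac{67}{480}>\frac{11}{80}.\qedhere
\]
\end{proof}

\section{The systole and freely indecomposable groups}

The second part of Theorem \ref{th:main} follows at once from Theorem \ref{th:sys} and the next proposition.

\begin{proposition}\label{prop:indec}
If $G$ is $2$-free, freely indecomposable and not free, then
\[
L_2(X)^2\leq4\Area(X)+\sys(X)^2 .
\]
\end{proposition}

For a closed surface of negative Euler characteristic, Gromov's bound $\Area\geq\frac34\sys^2$ \cite[\S5.2]{Gro83} gives the better estimate $L_2^2\leq\frac{16}3\Area$. The proof below is a variant of the argument of \cite[Section 3]{BP24}, in which balls are replaced by neighborhoods of a short loop.

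\begin{proof}
By Stallings' theorem \cite{Sta68}, the universal cover $\tilde X$ has one end. Put $L=L_2(X)$. Let $\gamma$ be a non-contractible circle whose length $s<L$ is close to $\sys(X)$, and let $P\in\PP$ contain its class. By \eqref{eq:radii}, $\rho:=\rho_2(\gamma)\geq(L-s)/2$. Fix $\eps>0$. By Proposition \ref{prop:radii}, there is a path $\eta$ of length less than $2\rho+\eps$, with endpoints on $\gamma$, that defines an element $g\notin P$. It lifts to a path from the line $\tilde\gamma$ stabilized by the class of $\gamma$ to the line $g\tilde\gamma$.

Let $r<\rho$, let $B_r$ be the domain around $\gamma$, and let $\tilde B$ be the component of its preimage that contains $\tilde\gamma$. The stabilizer of $\tilde B$ lies in $P$. So $\tilde B$ and $g\tilde B$ are disjoint, and both are unbounded. Let $\eta'$ be a subpath of the lift of $\eta$ that joins $\tilde B$ to $g\tilde B$ and meets them only at its endpoints. Then $\ell(\eta')\leq\ell(\eta)-2r$.

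Let $C$ and $C'$ be the components of $\partial\tilde B$ and $g\,\partial\tilde B$ that contain the endpoints of $\eta'$. The graph $C$ is connected and bicollared in a simply connected complex, so it separates $\tilde X$. One side contains $\tilde\gamma$, and the other contains the interior of $\eta'$ and $g\tilde\gamma$. As $\tilde X$ has one end, $C$ is not compact. Since it covers a compact graph, its stabilizer is a non-trivial subgroup of $P$. In the same way, the stabilizer of $C'$ is a non-trivial subgroup of $gPg^{-1}\neq P$.

The projection of $C\cup\eta'\cup C'$ to $X$ is therefore a non-elementary graph, and Lemma \ref{lem:L2} gives $\ell(\partial B_r)\geq L-2(\rho-r)-\eps$. Integrating over $0<\rho-r<(L-s)/2$ and letting $\eps\to0$, we obtain $\Area(X)\geq(L^2-s^2)/4$.
\end{proof}

To prove Theorem \ref{th:sys} we use Guth's mod $2$ argument \cite{Gut10} in a covering space, as Borghini does in \cite{Bor19}. The cup product required there is replaced by a large quadrilateral in the universal cover.

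\begin{proof}[Proof of Theorem \ref{th:sys}]
Rescale so that $\sys(X)=1$. A finitely presented group that is not virtually free has a finitely generated one-ended subgroup $H$ \cite{Sta71,Dun85}. Let $\gamma$ be a geodesic line in a Cayley graph of $H$. For each $n$, there are $n'>2n$ and a path from $\gamma(n')$ to $\gamma(-n')$ that avoids the ball of radius $2n$ about $\gamma(0)$. Together with $\gamma[-n',-n]$, $\gamma[-n,n]$ and $\gamma[n,n']$, it forms a quadrilateral whose opposite sides are at distance at least $n$. Map the Cayley graph equivariantly to the $1$-skeleton of $\tilde X$. As the action is proper, for large $n$ we get a quadrilateral $Q\subset\tilde X$ whose opposite sides are at distance at least $20$.

Let $Q_1,Q_2$ be adjacent sides. For $i=1,2$, choose a function $f_i$ that is affine on the simplices of a subdivision, non-zero at its vertices, and within $1/2$ of $\min(d(\cdot,Q_i),20)-10$. Put $\Phi=(f_1,f_2)$ and $|\Phi|=\max(|f_1|,|f_2|)$. Then $|\Phi|>9$ on $Q$, and $\Phi(Q)$ winds once around the origin.

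All chains are now finite and have coefficients in $\Z/2$. Let $\Sigma$ be a $2$-chain of $\tilde X$ with $\partial\Sigma=Q$, and let $\Sigma_+$ be its part in $\{f_2\geq0\}$. Let $c_0$ be the part of $\partial\Sigma_+$ in $\{f_2=0,\ f_1>0\}$. Then $\partial c_0$ consists of points of $\Phi^{-1}(0)$ and of an odd number of points of $Q$, because $\Phi(Q)$ crosses the positive half-axis an odd number of times.

Consider the chains $c=c_0+\partial e$, where $e$ is a $2$-chain of a subdivision of the support of $\Sigma$. Choose one whose length is within $\eps$ of the infimum. Each component of its support contains an even number of points of $\partial c=\partial c_0$. So the support contains an arc from $\Phi^{-1}(0)$ to $Q$. Choose a point $x$ on this arc with $|\Phi(x)|=5$, and let $U$ be the open ball of radius $1/2$ about $x$.

On $U$, each $f_i$ stays within $3/2$ of $f_i(x)$. Thus $U$ misses $Q$ and $\Phi^{-1}(0)$. If $f_1(x)=5$ then $c_0=\partial\Sigma_+$ in $U$, and otherwise $c_0$ vanishes in $U$. In both cases $c=\partial e'$ in $U$, for some $2$-chain $e'$ in the support of $\Sigma$.

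The ball $U$ projects homeomorphically onto a ball of $X$. So for $r<1/2$ we can lift to $U$ the domains $B_r$ around the projection of $x$. Let $e_1$ be the part of $e'$ in $B_r$, and let $e_2$ be the sum of $e_1$ and the part of $\Sigma$ in $B_r$. The chains $c+\partial e_1$ and $c+\partial e_2$ agree with $c$ outside $B_r$ and vanish in $B_r^\circ$. An edge of $\partial B_r$ belongs to exactly one of them if it lies in the support of $\Sigma$, and to neither otherwise. Adding their lengths gives
\[
2(\ell(c)-\eps)\leq2\ell(c)-2\ell(c\cap B_r^\circ)+\ell(\partial B_r).
\]
The arc through $x$ leaves $U$ in both directions, so $\ell(c\cap B_r^\circ)\geq2r$. Hence $\ell(\partial B_r)\geq4r-2\eps$, and integration gives $\Area(X)\geq1/2-\eps$.

Finally, a finitely generated torsion-free virtually free group is free \cite{Sta68}, which gives the statement about $\Sys_1$.
\end{proof}

\section{Incompressible graphs of higher rank}

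This section proves Theorem \ref{th:k}, apart from the upper bound, which is left to Section \ref{sec:entropy}.

\begin{proposition}\label{prop:zero}
If $G\in\Am$ and $k\geq3$, then $\Sys_k(G)=0$.
\end{proposition}

\begin{proof}
Write $G$ as a free product of groups of surface amalgams. Cut their surfaces along disjoint two-sided simple closed curves, and count these curves among the circles. In this way we arrange that each amalgam has a circle, and that each component of each surface is a disc, an annulus, a M\"obius band or a pair of pants. Join the amalgams in a chain, by arcs with endpoints on the circles. This gives a complex $X$ with $\pi_1X=G$. Let $C$ be the union of the circles.

Triangulate $X$ so that $C$ is a full subcomplex. Let $\varphi$ be affine on simplices, equal to $0$ at the vertices of $C$ and to $1$ at the others. Then $\{\varphi<1\}$ deformation retracts to $C$, and $\{\varphi>0\}=X\setminus C$. Fix a metric $g$ and put $g_\eps=\eps^2g+d\varphi^2$. The area of $g_\eps$ tends to $0$ with $\eps$, and $\varphi$ is $1$-Lipschitz for $g_\eps$.

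A connected graph $\Gamma$ of $g_\eps$-length less than $1$ thus lies in a component of $\{\varphi<1\}$ or of $X\setminus C$. Each of these components has a cyclic fundamental group, or is an open pair of pants. Suppose that $\Gamma$ has rank $k$ and lies in a pair of pants, viewed as a sphere with three holes. Its regular neighborhood has $k+1\geq4$ boundary circles, all essential in the neighborhood. They bound disjoint discs in the sphere, and one of these discs contains no hole. So in no case is $\Gamma$ $k$-incompressible, and $L_k(X,g_\eps)\geq1$.
\end{proof}

Now let $G=\pi_1X$ be $2$-free and not in $\Am$. Take the triangles of $X$ and glue them along their common edges only. Up to homotopy, $X$ is obtained from the resulting complex by adding points and arcs. So $G$ is the free product of a free group and of the fundamental groups of the components of that complex. One component $X'$ therefore has $\pi_1X'\notin\Am$. The map $X'\to X$ preserves lengths, is injective away from the vertices, and is $\pi_1$-injective.

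It is thus enough to find a short $k$-incompressible graph in $X'$ that avoids the vertices. We replace $X$ by $X'$, so that \emph{$X$ is a union of triangles and the links of its vertices are connected}. Let $S$ be the union of the closed edges that lie in at least three triangles. Then $X\setminus S$ is a surface, possibly with boundary.

\begin{proposition}\label{prop:sing}
If $\lambda^2>2\Area(X)$, there is a point $x\in S$ with $\rho_2(\{x\})\leq\lambda$.
\end{proposition}

\begin{proof}
Suppose that there is none. Call a subset \emph{tame} if each of its components is elementary or disjoint from $S$. The complement of the $1$-skeleton is tame. Among the graphs with tame complement, choose one, $Y$, whose length is within $\eps$ of the infimum, where $\lambda^2/2-\eps\lambda>\Area(X)$. If $B$ is an elementary domain, then $(Y\setminus B^\circ)\cup\partial B$ also has tame complement. So $\ell(\partial B)\geq\ell(Y\cap B^\circ)-\eps$.

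If a non-elementary component of $Y$ contained a point $x\in S$, it would leave $U_r(\{x\})$ for all $r<\lambda$. The domains around $x$ would then give $\Area(X)\geq\int_0^\lambda(r-\eps)\,dr$, which is false. So $Y$ is tame too.

Cut $X$ along the frontier of a small regular neighborhood of $Y$, which is a bicollared graph. Each of the resulting compact pieces is elementary or disjoint from $S$. Undo the cuts that have pieces disjoint from $S$ on both sides. Now the pieces that meet $S$ are elementary, the others are compact surfaces, and each cut borders a piece that meets $S$.

The van Kampen theorem presents $G$ in terms of the fundamental groups of the pieces and of the cuts. Replace the fundamental group of each piece that meets $S$, and of each cut between two such pieces, by its image in $G$. This only adds relations that hold in $G$. These images are finitely generated and abelian, hence trivial or infinite cyclic. So $G$ is the fundamental group of the following complex.
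\begin{itemize}
\item Each piece that meets $S$ is replaced by a point or a circle. The surface pieces are kept.
\item A cut between two pieces that meet $S$ is replaced by an arc if it is trivial, and otherwise by an annulus attached by covering maps.
\item Any other cut is an arc or a circle in the boundary of a surface piece. If it is an arc, the two sides are joined by an arc. If it is a circle contractible in $X$, it is capped by a disc and the two sides are joined by an arc. Otherwise it is attached to the adjacent circle by a covering map.
\end{itemize}
Count the unused boundary circles of the surfaces among the circles. The complex then consists of surface amalgams and points joined by arcs. Hence $G\in\Am$, a contradiction.
\end{proof}

Near an edge of $S$ there is room to remove crossings. The last step of the next proof is the classical embedding of a graph in a book with three pages.

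\begin{lemma}\label{lem:book}
Suppose that two loops of length less than $\mu$, based at a point $x\in S$, do not commute in $G$. Then for every $k\geq2$ there is a $k$-incompressible graph of length less than $2(k-1)\mu$ that avoids the vertices of $X$.
\end{lemma}

\begin{proof}
Moving $x$ slightly, assume that it is interior to an edge $e$ lying in three triangles $\sigma_1,\sigma_2,\sigma_3$. As links are connected, a path can be pushed off a vertex at an arbitrarily small cost in length. So we may assume that both loops begin and end with the same short segment in $\sigma_1$, and are otherwise in general position. That is, they avoid $x$ and the vertices, meet the edges at finitely many distinct points, and change triangle at each of these points. Their union $K$ then thickens to a compact surface $K^+\subset X$ that avoids the vertices. Near $x$, this surface is a thin strip in $\sigma_1$ ending along an interval $J\subset e$.

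Choose a spanning tree of $K$ made of shortest paths from $x$. The fundamental loop of an edge outside the tree is no longer than any loop of $K$ at $x$ that runs through this edge. So there are two fundamental loops $a,b$ of length less than $\mu$ that do not commute. The thickened tree is a disc with $J$ in its boundary. In it we can draw any number of disjoint paths along the tree, from $J$ to the two bands that correspond to $a$ and $b$. We obtain pairwise disjoint arcs $a_i,b_i\subset K^+$, for $i\in\Z/(k-1)$, that run along $a$ and $b$, have length less than $\mu$, and have equally spaced endpoints on $J$.

We next join the initial points of $a_i$ and $b_i$ and the terminal points of $a_{i-1}$ and $b_i$ by a tree $T_i$ near $x$. Draw these trees in a small disc about $x$ in $\sigma_2\cup\sigma_3$, with transverse double points outside $J$ as their only intersections. After a PL homeomorphism of the disc fixing $J$, all double points lie on $e\setminus J$, and at each of them one branch runs along $e$. Push that branch slightly into $\sigma_1$, away from the strip. The trees are now disjoint and meet the arcs only at their endpoints. Up to scale, one drawing for each ordering of the endpoints suffices. So the trees are as short as we wish if the strip is thin enough.

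The union of the arcs and the trees is an embedded graph of length less than $2(k-1)\mu$. Collapsing the trees turns it into a connected cover of degree $k-1$ of the rose with petals $a$ and $b$. So it has rank $k$, and its fundamental group injects into $\langle a,b\rangle\simeq\FF_2$.
\end{proof}

Let $\lambda^2>2\Area(X)$. By Propositions \ref{prop:sing} and \ref{prop:radii}, Lemma \ref{lem:book} applies for every $\mu>2\lambda$. Hence
\[
L_k(X)\leq4(k-1)\sqrt{2\Area(X)},
\]
which is the lower bound in Theorem \ref{th:k}.

\section{Consequences for the volume entropy}\label{sec:entropy}

A connected metric graph $\Gamma$ of rank $k\geq2$ satisfies $\ell(\Gamma)h(\Gamma)\geq3(k-1)\log2$, see \cite{KN07,Lim08}. If $\Gamma$ is $k$-incompressible in $X$, then $h(X)\geq h(\Gamma)$. Therefore
\begin{equation}\label{eq:h}
h(X)\,L_k(X)\geq3(k-1)\log2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:h}]
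As in \cite[Section 4]{BP24}, combine \eqref{eq:h} for $k=2$ with the upper bounds on $L_2(X)$, here those of Theorem \ref{th:main}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:k}]
Fix one complex $X$ with $\pi_1X=G$. By \eqref{eq:h}, the upper bound holds with $C(G)=h(X)^2\Area(X)/(3\log2)^2$.
\end{proof}

\end{document}
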